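\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\h}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Spectral metrics for separable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every separable unital $C^*$-algebra is shown to carry a $\theta$-summable spectral triple whose Connes distance metrizes the weak$^*$ topology of the state space. The triple can be chosen to keep this property under external products with all other such triples precisely when the algebra is exact. For a classifiable algebra it can be chosen finitely summable precisely when there is a trace.
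\end{abstract}

\maketitle

\section{Introduction}

A spectral triple $(A,\h,D)$ over a unital $C^*$-algebra determines a distance between the states of $A$,
\[ d_D(\phi,\psi)=\sup\{|\phi(a)-\psi(a)| : a\in A,\ \|[D,a]\|\leq 1\}. \]
This formula is due to Connes \cite{Con}, who showed that it returns the geodesic distance on a compact spin manifold. Rieffel \cite{Rie1} singled out the condition that makes $d_D$ a noncommutative compact metric: it should induce the weak$^*$ topology. A triple with this property is called a spectral metric space \cite{BMR}, and we also call it a \emph{spectral metric} on $A$. An algebra with a spectral metric has a metrizable state space, and so is separable. In this paper we solve the existence problem for spectral metrics by proving that separability is the only restriction.

The problem has previously been approached one class of algebras at a time. Spectral metrics are known for commutative algebras and AF algebras \cite{CI2,CI1}, for ergodic actions of compact Lie groups \cite{Rie1}, and for the reduced algebras of hyperbolic groups and of groups of polynomial growth \cite{OR,CR}. They can be passed to crossed products by equicontinuous actions \cite{BMR,HSWZ} and to certain extensions \cite{HZ}. On an arbitrary separable algebra the two halves of the definition are available separately: there are spectral triples \cite{BJ}, and there are seminorms that metrize the state space but need not come from commutators \cite{Rie2}. We know of no earlier result that gives both at once even for all nuclear algebras. The obvious candidate can fail, since Klisse \cite{Kli} has shown that word length on $(\mathbb Z/2\mathbb Z)\wr F_d$, $d\geq2$, does not give a spectral metric.

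Our construction takes its idea from Whittaker's spectral triples for Smale spaces \cite{Whi}. There the basis vectors are points attracted to a periodic orbit, and the Dirac operator records how many steps each point needs in order to come close to that orbit. One step changes the count by one, so the unitary implementing the dynamics has bounded commutator. The number of points with a given count grows at the rate of the entropy, so suitable exponentials of the count have finite trace. Connes' word length operator is a count of the same kind.

Let us describe how to count steps in a general $C^*$-algebra. We replace the dynamics by a generating sequence of unitaries, and the periodic orbit by a unit vector $\xi$. The translates $u_w\xi$ by words $w$ need not be orthogonal, so they cannot be assigned eigenvalues. We therefore exponentiate the count first and take a logarithm afterwards. Up to a constant, our \emph{height operator} is
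\[ -\tfrac12\log\sum_w e^{-2|w|}\,|u_w\xi\rangle\langle u_w\xi| . \]
The sum converges because the exponent exceeds the growth rate of the words, and the commutators are bounded because the logarithm is operator monotone. Weighted averaging is the familiar way to make a measure quasi-invariant, and counting steps by means of the spans of words goes back to Connes and Voiculescu \cite{Con,Voi}. What we gain from the logarithm is control of coefficients. A unit vector of bounded height has the form $b\xi$, where $b$ lies in a compact convex subset of $A$ that does not depend on $\xi$. Letting $\xi$ run through a dense set of states, we can then use the minimax theorem to pass from approximation on vectors to approximation in norm. This gives a $\theta$-summable spectral metric on every separable unital $C^*$-algebra (Theorem \ref{existence}).

Finite summability cannot be expected in general, because it forces the existence of a tracial state \cite{Con}. We obtain it for all approximately subhomogeneous algebras (Theorem \ref{ASH}). It follows that Connes' obstruction is the only one among classifiable algebras.

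We also settle the question of whether spectral metric spaces are closed under the external product. Kaad \cite{Kaa} proved that they are when both factors satisfy a stronger, matrix version of the definition. Austad and Kyed \cite{AK} have applied this to products of groups, and have shown that the matrix condition is not automatic. We show that the answer is negative in general, and that the obstruction is exactness. An algebra has a spectral metric whose product with every spectral metric is again a spectral metric if and only if it is exact (Theorem \ref{exactness}). For the full $C^*$-algebra of $SL_3(\mathbb Z)$, no product of two spectral triples is a spectral metric (Theorem \ref{Kazhdan}).

\section{Spectral Metric Spaces}

In this section we fix conventions and recall the criterion that we shall verify. The algebras $A$ and $B$ are always separable and unital, and their representations are unital and act on separable Hilbert spaces. We omit the name of a representation when it is clear. Tensor products of $C^*$-algebras are minimal, and $\odot$ is the algebraic tensor product.

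\subsection{Spectral Triples and the Connes Distance}

For a self-adjoint operator $T$ and a bounded operator $x$, put
\[ \|[T,x]\|=\sup_{t\neq0}|t|^{-1}\|e^{itT}xe^{-itT}-x\|\in[0,\infty]. \]
This is finite if and only if the form $\langle x\xi,T\eta\rangle-\langle xT\xi,\eta\rangle$ is bounded on a core for $T$. In that case $x$ preserves the domain of $T$, and the quantity is the norm of the commutator \cite[Proposition 3.2.55]{BR}. If $x=x^*$, then $\|[T,e^{isx}]\|\leq|s|\,\|[T,x]\|$. Hence, by Fourier inversion,
\begin{equation}\label{calculus}
\|[T,x]\|<\infty\quad\Longrightarrow\quad\|[T,f(x)]\|<\infty\qquad\text{for } f\in C_c^\infty(\mathbb R).
\end{equation}

\begin{definition}
A \emph{spectral triple} $(A,\h,D)$ is a faithful representation of $A$ on $\h$ together with a self-adjoint operator $D$ with compact resolvent, such that the $*$-algebra
\[ \Lip_D(A)=\{a\in A: L_D(a)<\infty\},\qquad L_D(a)=\|[D,a]\|, \]
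is dense in $A$. It is \emph{$p$-summable} if $\Tr(1+D^2)^{-p/2}<\infty$, and \emph{$\theta$-summable} if $\Tr e^{-tD^2}<\infty$ for all $t>0$. It is a \emph{spectral metric} if $d_D$ is a metric inducing the weak$^*$ topology on the state space.
\end{definition}

\begin{theorem}[{\cite{Rie1}, \cite[Proposition 1.3]{OR}}]\label{criterion}
Let $\sigma$ be any state on $A$. A spectral triple $(A,\h,D)$ is a spectral metric if and only if $\{a\in A: L_D(a)\leq1,\ \sigma(a)=0\}$ is totally bounded in norm.
\end{theorem}

Thus, for a spectral metric, every set that is bounded in both the norm and $L_D$ is totally bounded. In particular, $L_D$ cannot be bounded on an infinite sequence of pairwise orthogonal positive elements with norms in $[\frac12,1]$.

\subsection{The External Product}

The \emph{external product} of $(A,\h_1,D_1)$ and $(B,\h_2,D_2)$ is the spectral triple over $A\otimes B$ given by the diagonal action on two copies of $\h_1\otimes\h_2$ and the operator
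\[ D_1\times D_2=\begin{pmatrix}0&D_1\otimes1-i\otimes D_2\\ D_1\otimes1+i\otimes D_2&0\end{pmatrix}. \]
For $x\in A\otimes B$ write $L_1(x)=\|[D_1\otimes1,x]\|$ and $L_2(x)=\|[1\otimes D_2,x]\|$. Tensors of eigenvectors span cores for all of these operators. Adding and subtracting the two entries of the commutator form gives
\begin{equation}\label{product}
\max\{L_1(x),L_2(x)\}\leq L_{D_1\times D_2}(x)\leq L_1(x)+L_2(x).
\end{equation}
The usual products of graded triples satisfy the same inequalities, and nothing else about the product will be used.

For $g\in A^*$, the slice map $g\otimes\id$ on $A\otimes\B(\h_2)$ has norm $\|g\|$ and commutes with conjugation by $e^{itD_2}$. Therefore
\begin{equation}\label{slice}
L_{D_2}((g\otimes\id)(x))\leq\|g\|\,L_2(x).
\end{equation}

\section{Height Operators}

In this section we construct the operators from which our spectral triples are assembled, and prove the compactness property behind the existence theorem.

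\subsection{Counting Words}

Fix unitaries $u_1,u_2,\dots$ that generate $A$, with repetitions allowed. Let $\F$ be the free group on letters $s_1,s_2,\dots$, and let $w\mapsto u_w$ be the homomorphism sending $s_j$ to $u_j$. Give $s_j^{\pm1}$ length $j$, and let $|w|$ be the total length of the letters in the reduced word $w$.

The generating function for all strings of letters is
\[ \sum_{m\geq0}\Big(\frac{2z}{1-z}\Big)^m=\frac{1-z}{1-3z}, \]
so at most $3^n$ words have length $n$. Since $3e^{-2}<\frac12$, we obtain
\begin{equation}\label{count}
\sum_{w\in\F}e^{-2|w|}<2\qquad\text{and}\qquad\sum_{|w|>j}e^{-2|w|}\leq2^{-j}.
\end{equation}

\begin{definition}
Let $A$ be represented on $\h$, and let $\rho$ be a positive operator of trace one. Assume that $\rho$ is either injective or the projection onto a cyclic vector. Put
\[ G=\sum_{w\in\F}e^{-2|w|}u_w\rho u_w^*,\qquad\omega=-\tfrac12\log(G/2). \]
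We call $\omega$ a \emph{height operator}. For a state $\phi$ with GNS representation $(\pi_\phi,\h_\phi,\xi_\phi)$, we write $P_\phi$ for the projection onto $\C\xi_\phi$, and $\omega_\phi$ for the height operator obtained from $\rho=P_\phi$.
\end{definition}

In both cases $G$ is injective, so $\omega$ is a self-adjoint operator.

\begin{lemma}\label{height}
A height operator $\omega$ has the following properties:
\begin{enumerate}
\item $\omega\geq0$ and $\Tr e^{-2\omega}\leq1$, so that $\omega$ has compact resolvent, and
\item $\|[\omega,u_j]\|\leq j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $e^{-2\omega}=G/2$ and $\Tr G<2$.

For the second, let $s=s_j^{\pm1}$ and $\ep>0$. Since $|s^{-1}w|\geq|w|-j$, reindexing the sum gives $u_sGu_s^*\leq e^{2j}G$. Hence $u_s(G+\ep)u_s^*\leq e^{2j}(G+\ep)$, and operator monotonicity of the logarithm gives
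\[ u_s\log(G+\ep)u_s^*\leq2j+\log(G+\ep). \]
Using both choices of $s$, we see that the bounded operator $\omega_\ep=-\frac12\log((G+\ep)/2)$ satisfies $\|u_j\omega_\ep u_j^*-\omega_\ep\|\leq j$. Consequently
\[ \|e^{it\omega_\ep}u_je^{-it\omega_\ep}-u_j\|\leq j|t|. \]
In an eigenbasis of $G$ it is clear that $e^{it\omega_\ep}\to e^{it\omega}$ strongly as $\ep\to0$. The inequality passes to the limit.
\end{proof}

\subsection{Approximation by Compact Sets}

For $N\geq1$ define
\[ K_N=\Big\{\sum_{w\in\F}c_we^{-|w|}u_w : c\in\ell^2(\F),\ \|c\|\leq e^N\Big\}\subset A. \]
By \eqref{count} and the Cauchy--Schwarz inequality, $c\mapsto\sum c_we^{-|w|}u_w$ is a norm limit of finite rank maps from $\ell^2(\F)$ to $A$. So $K_N$ is the image of a closed ball in a Hilbert space under a compact operator, and is therefore compact and convex. Note that it does not depend on a representation.

\begin{lemma}\label{vector}
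Let $\phi$ be a state, and suppose that $\|a\|\leq1$ and $\|[\omega_\phi,\pi_\phi(a)]\|\leq1$. For each $N\geq1$ there is $b\in K_N$ such that $\|\pi_\phi(a-b)\xi_\phi\|\leq3/N$.
\end{lemma}

\begin{proof}
We drop the subscript $\phi$. First we bound the height of $\xi$. Let $\zeta=(G+\ep)^{-1}\xi$ and $m=\langle\xi,\zeta\rangle>0$. The empty word shows that $P\leq G$, so
\[ m^2=\langle P\zeta,\zeta\rangle\leq\langle(G+\ep)\zeta,\zeta\rangle=m. \]
Thus $\langle(G+\ep)^{-1}\xi,\xi\rangle\leq1$ for every $\ep>0$. By monotone convergence, $\|e^\omega\xi\|^2=2\|G^{-1/2}\xi\|^2\leq2$. As $0\leq t\leq e^t$ on the spectrum of $\omega$, it follows that $\|\omega\xi\|\leq\sqrt2$. Hence
\[ \|\omega a\xi\|\leq\|[\omega,a]\|+\|a\|\,\|\omega\xi\|<3. \]
Let $E$ be the spectral projection of $\omega$ for $[0,N]$. Then $\|(1-E)a\xi\|\leq3/N$.

It remains to write $Ea\xi$ as $b\xi$. Define $R:\ell^2(\F)\to\h$ by $R\delta_w=e^{-|w|}u_w\xi$, so that $RR^*=G$. On the range of $E$ we have $G\geq2e^{-2N}$. The vector $c=R^*G^{-1}Ea\xi$ therefore satisfies $Rc=Ea\xi$ and
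\[ \|c\|^2=\langle G^{-1}Ea\xi,Ea\xi\rangle\leq\tfrac12e^{2N}. \]
So $b=\sum c_we^{-|w|}u_w$ belongs to $K_N$, and $b\xi=Ea\xi$.
\end{proof}

The element $b$ depends on the state. The next lemma removes this dependence.

\begin{lemma}\label{minimax}
Let $K\subset A$ be nonempty, compact and convex, and let $\Sigma$ be a weak$^*$ dense set of states. For every $a\in A$,
\[ \dist(a,K)=\sup_{\phi\in\Sigma}\ \min_{b\in K}\|\pi_\phi(a-b)\xi_\phi\|. \]
\end{lemma}

\begin{proof}
The function $F(b,\phi)=\phi((a-b)^*(a-b))$ is jointly continuous on the product of $K$ with the state space. It is convex in $b$ and affine in $\phi$, and both sets are compact and convex. The minimax theorem \cite{Sio} gives
\[ \dist(a,K)^2=\min_b\max_\phi F(b,\phi)=\max_\phi\min_bF(b,\phi). \]
Since $K$ is compact, $\min_bF(b,\phi)$ is continuous in $\phi$. Its maximum is therefore its supremum over $\Sigma$.
\end{proof}

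\begin{proposition}\label{compact}
If $\Sigma$ is a weak$^*$ dense set of states, then
\[ \{a\in A:\|a\|\leq1\text{ and }\|[\omega_\phi,\pi_\phi(a)]\|\leq1\text{ for all }\phi\in\Sigma\} \]
is totally bounded.
\end{proposition}

\begin{proof}
By Lemmas \ref{vector} and \ref{minimax}, the set lies within $3/N$ of the compact set $K_N$, for every $N$.
\end{proof}

\section{Spectral Metrics on $C^*$-algebras}

\subsection{A $\theta$-Summable Spectral Metric}\label{theta}

We now take a direct sum of height operators. Choose a weak$^*$ dense sequence of states $\phi_1,\phi_2,\dots$ and real numbers $t_i\geq i$. Abbreviate $\h_{\phi_i}$, $\xi_{\phi_i}$, $\omega_{\phi_i}$, $P_{\phi_i}$ to $\h_i$, $\xi_i$, $\omega_i$, $P_i$. Define
\begin{equation}\label{Dirac}
\h=\bigoplus_i(\h_i\oplus\h_i),\qquad D=\bigoplus_i\big((\omega_i+t_i)\oplus(\omega_i+P_i+t_i)\big).
\end{equation}
The scalars $t_i$ do not affect commutators. Their purpose is to make the resolvent compact, a device we borrow from Christensen and Ivan \cite{CI2}.

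\begin{lemma}\label{triple}
The triple $(A,\h,D)$ is a $\theta$-summable spectral triple. Moreover, $D\geq1$, $\Tr e^{-2D}<\infty$, and $L_D(u_j)\leq j+1$ for all $j$.
\end{lemma}

\begin{proof}
The representation is faithful because the states $\phi_i$ are dense. The commutator of a projection and a unitary has norm at most one, so Lemma \ref{height} gives $L_D(u_j)\leq j+1$. Hence $\Lip_D(A)$ is dense.

Both summands with index $i$ dominate $\omega_i+i$. By the min-max principle for eigenvalues and Lemma \ref{height}, we get $\Tr e^{-2D}\leq2\sum_ie^{-2i}<\infty$. Finally, $e^{-tD^2}\leq e^{1/t}e^{-2D}$ for $t>0$.
\end{proof}

The projections $P_i$ are there to bound the diameter. They measure standard deviation, whose relation to the distance from the scalars is studied in \cite{Rie3}.

\begin{lemma}\label{metric}
The triple $(A,\h,D)$ is a spectral metric.
\end{lemma}

\begin{proof}
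Let $\sigma$ be a state, and suppose that $L_D(a)\leq1$ and $\sigma(a)=0$. On $\h_i$ we have $\|[\omega_i,a]\|\leq1$ and $\|[\omega_i+P_i,a]\|\leq1$, so $\|[P_i,a]\|\leq2$. Therefore
\[ \|(a-\phi_i(a))\xi_i\|=\|(1-P_i)a\xi_i\|\leq2. \]
Apply Lemma \ref{minimax} to the disc $\{\lambda1:|\lambda|\leq\|a\|\}$. It gives a scalar $\lambda$ with $\|a-\lambda\|\leq2$. Then $|\lambda|=|\sigma(a-\lambda)|\leq2$, and so $\|a\|\leq4$.

Thus $a/4$ belongs to the totally bounded set in Proposition \ref{compact}, with $\Sigma=\{\phi_i\}$. The result follows from Theorem \ref{criterion}.
\end{proof}

\begin{theorem}\label{existence}
Every separable unital $C^*$-algebra $A$ has a $\theta$-summable spectral metric $(A,\h,D)$. It can be chosen so that $D\geq1$, $\Tr e^{-2D}<\infty$, and $\Lip_D(A)$ contains any given countable subset of $A$.
\end{theorem}

\begin{proof}
Write each element of the given subset as a linear combination of four unitaries, and include these unitaries in the sequence $(u_j)$. Now apply Lemmas \ref{triple} and \ref{metric}.
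\end{proof}

The normal states of any faithful representation are weak$^*$ dense, so $\h$ can be taken inside a multiple of that representation. In particular, for every countable group $\Gamma$, the algebra $C^*_r(\Gamma)$ has a spectral metric inside a multiple of the regular representation, with the group ring contained in $\Lip_D$. This includes the groups in \cite{Kli}.

The operator $D$ is positive, so it carries no index. If no summability is required, any index can be prescribed.

\begin{corollary}
Every even or odd K-homology class of a separable unital $C^*$-algebra $A$ is represented by a spectral metric.
\end{corollary}

\begin{proof}
By \cite{BJ}, the class is represented by an unbounded Fredholm module $(\h',D')$, which we may take to be unital. Choose a sequence $(h_j)$ of self-adjoint elements of $\Lip_{D'}(A)$ that is dense in the self-adjoint part of $A$. The unitaries $u_j=e^{ih_j}$ generate $A$ and lie in $\Lip_{D'}(A)$. Construct $D$ from them as in \eqref{Dirac}. In the even case, replace $D$ by $\left(\begin{smallmatrix}0&D\\D&0\end{smallmatrix}\right)$, which has the same seminorm.

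The phase of this operator commutes with $A$, so its class is zero. Hence $D'\oplus D$ is a spectral triple in the given class. Its seminorm dominates $L_D$, so it is a spectral metric by Theorem \ref{criterion}.
\end{proof}

\subsection{A $p$-Summable Spectral Metric}

In this subsection we assume that $A$ is \emph{approximately subhomogeneous}. That is, $A$ is the closure of an increasing union of $C^*$-subalgebras $A_m$, where the irreducible representations of $A_m$ have dimension at most some $d_m<\infty$. We may assume that $A_1=\C1$, that $d_1=1$, and that $(d_m)$ is nondecreasing. We shall choose the unitaries and the states so that the orbits of the vectors $\xi_\phi$ grow very slowly.

Take the generating unitaries from $\bigcup_mA_m$. By inserting copies of $1$ into the sequence, we arrange that for every $j$,
\begin{equation}\label{slow}
u_1,\dots,u_j\in A_m\quad\text{for some $m$ with }d_m\leq1+\log j.
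\end{equation}
Let $\Sigma$ be the convex hull of the states on $A$ whose restriction to $A_m$ is pure for all large $m$.

\begin{lemma}\label{fast}
The set $\Sigma$ is weak$^*$ dense in the state space. If $\phi\in\Sigma$, then $\Tr(1+\omega_\phi)^{-p}<\infty$ for every $p>0$.
\end{lemma}

\begin{proof}
A pure state on $A_n$ extends to a pure state on $A_{n+1}$. Repeating this, we extend it to an element of $\Sigma$. By the Krein--Milman theorem, the restrictions of elements of $\Sigma$ are dense in the state space of each $A_n$. So $\Sigma$ is dense.

Let $\phi$ be a convex combination of $r$ states that are pure on $A_m$ for all $m\geq n$. For such $m$, the GNS space of $\phi|_{A_m}$ has dimension at most $rd_m$. Hence, with $C=rd_n$, we have $\dim A_m\xi_\phi\leq Cd_m$ for every $m$.

Words of length at most $j$ involve only $u_1,\dots,u_j$. By \eqref{slow}, their contribution to $G$ has rank at most $C(1+\log j)$. By \eqref{count}, the remaining words contribute an operator of norm at most $2^{-j}$. So $G$ has at most $C(1+\log j)$ eigenvalues greater than $2^{-j}$. Since $\frac23<\log2$, the operator $\omega_\phi$ has at most $C(1+\log j)$ eigenvalues in $[0,j/3]$. This proves the second claim.
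\end{proof}

\begin{theorem}\label{ASH}
Every separable, unital, approximately subhomogeneous $C^*$-algebra has a spectral metric that is $p$-summable for all $p>0$.
\end{theorem}

\begin{proof}
In \eqref{Dirac}, take the dense sequence $(\phi_i)$ from $\Sigma$. By Lemma \ref{fast} and dominated convergence, we can choose $t_i\geq i$ so that $\Tr(\omega_i+t_i)^{-1/i}\leq2^{-i}$. The triple is a spectral metric by Lemma \ref{metric}.

Fix $p>0$. The min-max principle gives $\Tr D^{-p}\leq2\sum_i\Tr(\omega_i+t_i)^{-p}$. Every term is finite, and the terms with $i\geq1/p$ are at most $2^{-i}$.
\end{proof}

\begin{corollary}
Let $A$ be a separable, simple, unital $C^*$-algebra of finite nuclear dimension that satisfies the universal coefficient theorem. Then $A$ has a finitely summable spectral metric if and only if it has a tracial state.
\end{corollary}

\begin{proof}
A unital $C^*$-algebra with a finitely summable spectral triple has a tracial state \cite{Con}. Conversely, by the classification theorem, an algebra as in the statement that has a tracial state is approximately subhomogeneous \cite[Section 6]{TWW}. So Theorem \ref{ASH} applies.
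\end{proof}

\section{External Products of Spectral Metrics}

Recall that $A$ is \emph{exact} if, for every $C^*$-algebra $C$ and closed ideal $J$, the kernel of $A\otimes C\to A\otimes(C/J)$ is $A\otimes J$. By a theorem of Kirchberg, if $A$ is exact then every faithful representation $A\to\B(\h_0)$ is a point-norm limit of unital completely positive maps that factor through matrix algebras \cite[Theorem 3.9.1 and Proposition 2.2.6]{BO}.

\subsection{Exact Algebras}

We first build a triple that controls these approximations. The estimate below is the one on which Kaad's matrix compact quantum metric spaces are based, and our use of it is modelled on his product theorem \cite{Kaa}.

Let $A$ be exact. Fix a faithful representation $\pi_0$ on $\h_0$ and a state $\sigma$. Put $\ep_0=2$, and $\ep_n=1/n$ for $n\geq1$. Choose unital completely positive maps $\Phi_n:A\to\B(\h_0)$ of finite rank, with $\Phi_0=\sigma(\cdot)1$, such that
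\begin{equation}\label{ucp}
\|\Phi_n(u_j)-\pi_0(u_j)\|\leq\tfrac12\ep_n^2j^2\qquad\text{for all }j.
\end{equation}
This is possible because the inequality is automatic for $j\geq2/\ep_n$.

\begin{lemma}\label{cb}
There is a $\theta$-summable spectral triple $(A,\h_1,D_1)$ such that, for every Hilbert space $\h_2$, every $x\in A\otimes\B(\h_2)$ and every $n\geq0$,
\[ \|(\Phi_n\otimes\id)(x)-(\pi_0\otimes\id)(x)\|\leq\ep_n\|[D_1\otimes1,x]\|. \]
\end{lemma}

\begin{proof}
Let $\Phi_n=V_n^*\rho_n(\cdot)V_n$ be the minimal Stinespring dilation, so that $V_n$ is an isometry. For a unitary $u\in A$, put $X=\rho_n(u)V_n-V_n\pi_0(u)$. Then
\[ X^*X=2-\Phi_n(u)^*\pi_0(u)-\pi_0(u)^*\Phi_n(u), \]
so $\|X\|^2\leq2\|\Phi_n(u)-\pi_0(u)\|$. On the space of $\pi_0\oplus\rho_n$ define
\[ T_n=\ep_n^{-1}\begin{pmatrix}0&V_n^*\\V_n&0\end{pmatrix}. \]
Taking $u=u_j$ and $u=u_j^*$ in the estimate for $X$, and using \eqref{ucp}, we get $\|[T_n,u_j]\|\leq j$.

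Let $\omega^{(n)}$ be a height operator on the same space, and put
\[ D_1=\bigoplus_{n\geq0}\ \bigoplus_{\pm}\big(\omega^{(n)}\pm T_n+\|T_n\|+n\big). \]
Then $\|[D_1,u_j]\|\leq2j$, and both summands with index $n$ dominate $\omega^{(n)}+n$. As in Lemma \ref{triple}, we obtain a $\theta$-summable spectral triple.

The two summands differ by $2T_n$, so $\|[T_n\otimes1,x]\|\leq\|[D_1\otimes1,x]\|$. Multiplying the lower left entry of $[T_n\otimes1,x]$ on the left by $V_n^*\otimes1$ gives $\ep_n^{-1}((\pi_0-\Phi_n)\otimes\id)(x)$. This proves the inequality.
\end{proof}

\begin{proposition}\label{stable}
The triple $(A,\h_1,D_1)$ is a spectral metric, and so is its external product with any spectral metric $(B,\h_2,D_2)$.
\end{proposition}

\begin{proof}
The first claim is the case $B=\C$ of the second. Fix a state $\tau$ on $B$, and let
\[ S=\{x\in A\otimes B: L_1(x)\leq1,\ L_2(x)\leq1,\ (\sigma\otimes\tau)(x)=0\}. \]
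By \eqref{product} and Theorem \ref{criterion}, it suffices to show that $S$ is totally bounded.

For $x\in S$, the slice $b=(\sigma\otimes\id)(x)$ has $\tau(b)=0$, and $L_{D_2}(b)\leq1$ by \eqref{slice}. These slices therefore form a bounded set. Lemma \ref{cb} with $n=0$ gives $\|x-1\otimes b\|\leq2$. Hence $S$ is bounded.

Now fix $n\geq1$, and write $\Phi_n$ as a finite sum $\sum_kg_k(\cdot)y_k$ with $g_k\in A^*$. Then
\[ (\Phi_n\otimes\id)(x)=\sum_ky_k\otimes(g_k\otimes\id)(x). \]
Each set $(g_k\otimes\id)(S)$ is bounded in norm and, by \eqref{slice}, in $L_{D_2}$. It is therefore totally bounded, and so is $(\Phi_n\otimes\id)(S)$. By Lemma \ref{cb}, the isometric copy $(\pi_0\otimes\id)(S)$ of $S$ lies within $1/n$ of this set. Since $n$ is arbitrary, $S$ is totally bounded.
\end{proof}

\subsection{Non-exact Algebras}

For the converse we need a second factor whose Dirac operator tests a matrix on only one vector at a time. Given positive integers $k_1,k_2,\dots$, let $B$ be the unitization of the $c_0$-direct sum of the algebras $M_{k_n}$. We regard its elements as sequences $b=(b_n)$ with $\|b_n-b_\infty1\|\to0$ for some scalar $b_\infty$. A vector $\eta\in\C^{k_n}$ is regarded as a map $\C\to\C^{k_n}$.

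\begin{lemma}\label{AF}
The AF algebra $B$ has a spectral metric $(B,\h_2,D_2)$, $p$-summable for all $p>0$, such that for every $A$ and every self-adjoint $y\in A\otimes M_{k_n}\subset A\otimes B$,
\[ \|[1\otimes D_2,y]\|\leq\sqrt n\,\sup_{\|\eta\|=1}\|y(1\otimes\eta)\|. \]
\end{lemma}

\begin{proof}
Choose a finite $\frac12$-net in the unit sphere of each $\C^{k_n}$. For each $n$ and each $\eta$ in the corresponding net, let $B$ act on $\C^{k_n}\oplus\C$ by $b_n\oplus b_\infty$, and put
\[ T_{n,\eta}=\sqrt n\begin{pmatrix}0&\eta\\\eta^*&0\end{pmatrix}. \]
Let $D_2$ be the direct sum of the operators $T_{n,\eta}+t_{n,\eta}$. The summands are finite dimensional, so we can choose the scalars $t_{n,\eta}$ large enough to make $D_2$ $p$-summable for all $p>0$. We compute
\[ \|[T_{n,\eta},b]\|=\sqrt n\,\max\{\|(b_n-b_\infty)\eta\|,\|(b_n-b_\infty)^*\eta\|\}. \]
Hence $\Lip_{D_2}(B)$ contains all finitely supported sequences, and is dense. If $L_{D_2}(b)\leq1$ and $b_\infty=0$, then $\|b_n\|\leq2/\sqrt n$ for all $n$. These sequences form a totally bounded set, so we have a spectral metric. The same computation with coefficients in $A$ gives the stated inequality.
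\end{proof}

\begin{example}
Take $k_n=n$ and $A=B$. Let $p_n\in M_n\otimes M_n$ be the projection onto the unit vector $n^{-1/2}\sum_ie_i\otimes e_i$. For every unit vector $\eta$ we have $\|p_n(1\otimes\eta)\|=n^{-1/2}$. By Lemma \ref{AF} and symmetry, $L_1(p_n)\leq1$ and $L_2(p_n)\leq1$ for the product of $D_2$ with itself. The $p_n$ are pairwise orthogonal in $B\otimes B$. So the external square of a finitely summable spectral metric need not be a spectral metric.
\end{example}

In this example the failure is due to the choice of triple. For a non-exact algebra it occurs for every choice. The elements that we construct are analogous to the ghost operators of coarse geometry \cite{HLS,RW}.

For the rest of the paper, fix $f\in C_c^\infty(\mathbb R)$ with $0\leq f\leq1$, such that $f=0$ on $[-\frac14,\frac14]$ and $f=1$ on $[\frac34,\frac54]$.

\begin{lemma}\label{ghost}
Suppose that $A$ is not exact, and let $(A,\h_1,D_1)$ be any spectral triple. There are integers $k_n$ and positive contractions $y_n\in A\otimes M_{k_n}$ such that
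\begin{enumerate}
\item $\|y_n\|\geq\frac12$,
\item $\sup_n\|[D_1\otimes1,y_n]\|<\infty$, and
\item $\|y_n(1\otimes\eta)\|\leq n^{-1/2}$ for all unit vectors $\eta\in\C^{k_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are a $C^*$-algebra $C$, an ideal $J$ with quotient map $q$, and a positive $z\in\ker(\id\otimes q)$ whose image in $(A\otimes C)/(A\otimes J)$ has norm one. Represent $C$ faithfully on a Hilbert space. Choose a self-adjoint $z'\in\Lip_{D_1}(A)\odot C$ with $\|z-z'\|<\frac14$, and put $y=f(z')$.

Since $\|(\id\otimes q)(z')\|<\frac14$, we have $(\id\otimes q)(y)=0$. The image of $z'$ modulo $A\otimes J$ has a spectral value in $[\frac34,\frac54]$, so $\dist(y,A\otimes J)=1$. By \eqref{calculus}, $\|[D_1\otimes1,y]\|<\infty$.

For every state $\phi$ on $A$, the slice $(\phi\otimes\id)(y)$ is annihilated by $q$, and so lies in $J$. Approximating $y$ by finite sums of elementary tensors shows that these slices form a totally bounded set. Using an approximate unit of $J$, choose a positive contraction $e_n\in J$ such that
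\[ \|(1-e_n)\,(\phi\otimes\id)(y)\,(1-e_n)\|\leq1/n\qquad\text{for all states }\phi. \]
The element $(1\otimes(1-e_n))y(1\otimes(1-e_n))$ is congruent to $y$ modulo $A\otimes J$, so its norm is one. Hence there is a projection $Q_n$, of some finite rank $k_n$, for which
\[ y_n=(1\otimes Q_n(1-e_n))\,y\,(1\otimes(1-e_n)Q_n)\in A\otimes M_{k_n} \]
satisfies (1). The outer factors are contractions commuting with $D_1\otimes1$, which gives (2). Finally, $y_n^2\leq y_n$, so
\[ \|y_n(1\otimes\eta)\|^2\leq\sup_\phi\,\langle(\phi\otimes\id)(y_n)\eta,\eta\rangle\leq1/n. \qedhere \]
\end{proof}

\begin{theorem}\label{exactness}
For a separable unital $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is exact.
\item $A$ has a $\theta$-summable spectral metric whose external product with every spectral metric is a spectral metric.
\item $A$ has a spectral triple whose external product with every finitely summable spectral metric on an AF algebra is a spectral metric.
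\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{cb} and Proposition \ref{stable} show that (1) implies (2), and (2) clearly implies (3).

Suppose that $A$ is not exact, and let $(A,\h_1,D_1)$ be a spectral triple. Take $k_n$ and $y_n$ from Lemma \ref{ghost}, and let $(B,\h_2,D_2)$ be the corresponding spectral metric from Lemma \ref{AF}. In $A\otimes B$, the $y_n$ are pairwise orthogonal positive elements with norms in $[\frac12,1]$. The numbers $L_1(y_n)$ are bounded, and $L_2(y_n)\leq1$. By \eqref{product}, the external product is not a spectral metric. So (3) fails.
\end{proof}

\subsection{Groups with Property (T)}

In Theorem \ref{exactness} the second factor was adapted to the first. We finish with algebras for which no choice of either factor succeeds. The argument uses Kazhdan projections, the source of the ghosts in \cite{HLS}.

Let $\Gamma$ be a countable group with property (T). For each finite dimensional irreducible representation $\pi$ there is a central projection $z_\pi\in C^*(\Gamma)$ that acts, in every unitary representation, as the projection onto the $\pi$-isotypic subspace \cite[Section 17.2]{BO}. Inequivalent representations give orthogonal projections.

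\begin{theorem}\label{Kazhdan}
Let $\Gamma$ be a countable group with property (T) and infinitely many inequivalent finite dimensional irreducible representations, such as $SL_3(\mathbb Z)$. Then $A=C^*(\Gamma)$ has spectral metrics, but the external product of two spectral triples over $A$ is never a spectral metric.
\end{theorem}

\begin{proof}
The first claim is Theorem \ref{existence}. Let $D_1$ and $D_2$ be the operators of two spectral triples over $A$. Let $p\in A\otimes A$ be the image of the projection $z_1$, for the trivial representation, under the homomorphism $g\mapsto g\otimes g$. In a tensor product of two representations, $p$ is the projection onto the invariant vectors. An invariant vector is an intertwiner from the conjugate of the first representation to the second. Hence
\[ (z_\pi\otimes1)p=(1\otimes z_{\bar\pi})p. \]
This projection is nonzero, because $\pi\otimes\bar\pi$ has an invariant vector. So the central projections $z_\pi\otimes(1-z_{\bar\pi})$ and $(1-z_\pi)\otimes z_{\bar\pi}$ annihilate $p$, while $z_\pi\otimes z_{\bar\pi}$ does not.

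Choose a self-adjoint $x\in\Lip_{D_1}(A)\odot\Lip_{D_2}(A)$ with $\|x-p\|<\frac14$. Then $p'=f(x)$ is a projection with $\|p'-p\|<\frac12$, and $L_1(p')$ and $L_2(p')$ are finite by \eqref{calculus}. If $z$ is a central projection, then $zp$ and $zp'$ are projections at distance less than one, so they are both zero or both nonzero. It follows that
\[ p_\pi:=(z_\pi\otimes1)p'=(1\otimes z_{\bar\pi})p'\neq0. \]
Since $z_\pi\otimes1$ commutes with $1\otimes D_2$, the first expression gives $L_2(p_\pi)\leq L_2(p')$. In the same way, the second gives $L_1(p_\pi)\leq L_1(p')$. By \eqref{product}, the product seminorm is bounded on an infinite family of pairwise orthogonal nonzero projections. So the product is not a spectral metric.
\end{proof}

The elements $p_n$, $y_n$ and $p_\pi$ above are finite sums of elementary tensors, and their slices have bounded commutators by \eqref{slice} and its mirror image. They therefore lie in the algebraic tensor product of the two Lipschitz algebras. The negative results thus remain true if the product seminorm is restricted to that smaller domain.

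One existence question remains open. Theorem \ref{ASH} depends on having subalgebras with small representations, and we do not know whether every separable, simple, unital, nuclear $C^*$-algebra with a tracial state has a finitely summable spectral metric.

\begin{thebibliography}{99}

\bibitem{AK} A. Austad and D. Kyed, \emph{Length functions and quantum metrics on group algebras}, arXiv:2611.18178.

\bibitem{BJ} S. Baaj and P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.

\bibitem{BMR} J. Bellissard, M. Marcolli and K. Reihani, \emph{Dynamical systems on spectral metric spaces}, arXiv:1008.4617.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, second edition, Springer, 1987.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

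\bibitem{CR} M. Christ and M. A. Rieffel, \emph{Nilpotent group $C^*$-algebras as compact quantum metric spaces}, Canad. Math. Bull. \textbf{60} (2017), 77--94.

\bibitem{CI1} E. Christensen and C. Ivan, \emph{Spectral triples for AF $C^*$-algebras and metrics on the Cantor set}, J. Operator Theory \textbf{56} (2006), 17--46.

\bibitem{CI2} E. Christensen and C. Ivan, \emph{Sums of two-dimensional spectral triples}, Math. Scand. \textbf{100} (2007), 35--60.

\bibitem{Con} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem{HSWZ} A. Hawkins, A. Skalski, S. White and J. Zacharias, \emph{On spectral triples on crossed products arising from equicontinuous actions}, Math. Scand. \textbf{113} (2013), 262--291.

\bibitem{HZ} A. Hawkins and J. Zacharias, \emph{Spectral metric spaces on extensions of $C^*$-algebras}, Comm. Math. Phys. \textbf{350} (2017), 475--506.

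\bibitem{HLS} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem{Kaa} J. Kaad, \emph{External products of spectral metric spaces}, preprint, 2023.

\bibitem{Kli} M. Klisse, \emph{Word-length spectral triples of $(\mathbb Z/2\mathbb Z)\wr\mathbb F_d$ are not metric}, arXiv:2608.12080.

\bibitem{OR} N. Ozawa and M. A. Rieffel, \emph{Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces}, Canad. J. Math. \textbf{57} (2005), 1056--1079.

\bibitem{Rie1} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem{Rie2} M. A. Rieffel, \emph{Group $C^*$-algebras as compact quantum metric spaces}, Doc. Math. \textbf{7} (2002), 605--651.

\bibitem{Rie3} M. A. Rieffel, \emph{Standard deviation is a strongly Leibniz seminorm}, New York J. Math. \textbf{20} (2014), 35--56.

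\bibitem{RW} J. Roe and R. Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. \textbf{266} (2014), 1674--1684.

\bibitem{Sio} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{TWW} A. Tikuisis, S. White and W. Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. (2) \textbf{185} (2017), 229--284.

\bibitem{Voi} D. Voiculescu, \emph{On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. \textbf{91} (1990), 1--36.

\bibitem{Whi} M. F. Whittaker, \emph{Spectral triples for hyperbolic dynamical systems}, J. Noncommut. Geom. \textbf{7} (2013), 563--582.

\end{thebibliography}

\end{document}
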